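\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DT}{\mathrm{DT}_{\mathrm{depth}}}

\title{Stopped parity and tight switching lemmas\\ for clipped decision trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Mehta's matching upper and lower bounds on the
depth of a $t$-clipped decision tree under a random $p$-restriction.
\begin{enumerate}
\item The restricted function needs depth at least $d$ with probability
at most $(4p2^{t})^{d}$. The proof is a single induction on the tree.
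\item For the parity of the bits that precede the first run of $t$ zeros
in an $n$-bit string, this probability is at least $(p2^{t}/12)^{d}$
whenever $p\le2^{-t}$ and $d\le n/2^{t}$. The proof counts sensitive bits
and uses no induction.
\end{enumerate}
The lower bound was previously known for $d=O(\log n/(2^{t}\log t))$. The
new range of $d$ is optimal up to a constant factor.
\end{abstract}

\tableofcontents

\section{Introduction}

A switching lemma says that a function from some class is likely to have a
shallow decision tree once most of its variables are fixed at random.
Such lemmas go back to \cite{FSS84,Ajt83}. The best known is that of
H{\aa}stad \cite{Has86}: if each variable of a width-$t$ DNF is left free
with probability $p$ and is otherwise given a random value, then the
resulting function needs depth $d$ or more with probability $O(pt)^{d}$.

Pitassi, Rossman, Servedio and Tan \cite{PRST16} considered the larger class
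of functions computed by \emph{$t$-clipped} decision trees, in which a leaf
can be reached from any vertex within $t$ further queries. By following a
random path down the tree, they proved a bound of $O(pt2^{t})^{d}$; see
\cite[Section 6.1]{PRT21} for an account of this method for independent
restrictions. Mehta \cite{Meh17} then showed that for independent
restrictions the true answer is $\Theta(p2^{t})^{d}$.

\subsubsection*{Our results}

We reprove both halves of Mehta's result from first principles. Below,
$t,n\ge1$ and $d\ge0$ are integers, $\rho$ is a random $p$-restriction, and
$\DT(f)$ is the least depth of a decision tree computing $f$.

\begin{thm}\label{thm:upper}
If $f$ is computed by a $t$-clipped decision tree, then for all $p$ and $d$,
\[
\Pr_{\rho}[\DT(f|_{\rho})\ge d]\le(4p2^{t})^{d}.
\]
\end{thm}

This is \cite[Theorem 1]{Meh17}. We start from the same recurrence as
Mehta, obtained by conditioning on the variable at the root. In
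\cite{Meh17} it is unrolled $t$ times, and the resulting double sum is
estimated by calculus. We instead put a factor $1-2^{-k}$ into the
induction hypothesis, where $k$ is the distance from the root to the nearest
leaf. One application of the recurrence then finishes the proof.

\begin{thm}\label{thm:lower}
For all $t$ and $n$ there is an explicit function
$g_{t}:\{0,1\}^{n}\to\{0,1\}$, computed by a $t$-clipped decision tree, such
that for all $0\le p\le2^{-t}$ and $0\le d\le n/2^{t}$,
\[
\Pr_{\rho}[\DT(g_{t}|_{\rho})\ge d]\ge\left(\frac{p2^{t}}{12}\right)^{d}.
\]
\end{thm}

This contains \cite[Theorem 2]{Meh17}, which gives $(p2^{t}/42)^{d}$ for
$p\le2^{-t}/420$ and $d=O(\log n/(2^{t}\log t))$. The proof there, the only
earlier one that we know, works with a read-once tree called the xor tree
tribe. It writes the probability that the tribe stays non-constant as a
recursively defined polynomial in $p$, controls the constant, linear and
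higher terms of this polynomial separately, and passes from $d=1$ to
larger $d$ by a further induction.

We look at one random input instead. Our function $g_{t}$ is the parity of
the bits before the first run of $t$ zeros. At least half of these bits are
sensitive, there are $d2^{t}$ of them with probability at least $4^{-d}$,
and every sensitive bit that $\rho$ leaves free has to be queried. These
three facts make up the proof.

The function comes from Mehta's construction: it is the xor tree tribe with
all vertices at depth $i-1$ querying the same variable $x_{i}$, cut off at
depth $n$. The link between sensitivity and random restrictions is
standard; see for instance \cite[Section 3]{GSTW16}. Our contribution to
the lower bound is the sensitivity count in Lemma~\ref{lem:half} and its use
in place of the polynomial analysis.

\subsubsection*{Implications for proof complexity}

The switching lemma of \cite{PRST16} was designed for lower bounds on
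bounded-depth Frege proofs, and it applies to a family of random affine
restrictions. As Mehta pointed out, random $p$-restrictions belong to this
family, so a lower bound like Theorem~\ref{thm:lower} shows that the factor
$2^{t}$ cannot be removed from that lemma as long as it covers all clipped
trees. This obstacle is now seen to persist up to depth $n/2^{t}$.

\medskip
Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}.
Section~\ref{sec:function} introduces $g_{t}$, and Section~\ref{sec:lower}
proves Theorem~\ref{thm:lower}. Appendix~\ref{sec:tribes}, on which neither
theorem depends, applies the same argument to the xor tree tribe itself.

\section{Preliminaries}

\subsection{Decision trees and random restrictions}

Decision trees are finite, and no variable is queried twice on a path from
the root to a leaf. We identify a tree with the function it computes.

\begin{defn}
\emph{(Clipped trees)} A decision tree is \emph{$t$-clipped} if every
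vertex has a descendant leaf at distance at most $t$. Subtrees of a
$t$-clipped tree are thus $t$-clipped.
\end{defn}

\begin{defn}
\emph{(Random restrictions)} A \emph{random $p$-restriction} $\rho$ treats
the variables independently. It leaves each one free, written $*$, with
probability $p$, and fixes it to each of $0$ and $1$ with probability
$q=(1-p)/2$. We write $f|_{\rho}$ for the resulting function of the free
variables.
\end{defn}

\begin{defn}
\emph{(Sensitivity)} A coordinate $i$ is \emph{sensitive} for $f$ at $x$ if
flipping $x_{i}$ changes $f(x)$. The set of these coordinates is $S(f,x)$.
\end{defn}

\subsection{Basic inequalities}

For integers $t,b\ge1$ and $p\in[0,1]$,
\begin{equation}\label{eq:basic}
(1-2^{-t})^{2^{t}}\ge\frac14
\qquad\text{and}\qquad
1-(1-p)^{b}\ge\frac{pb}{1+pb}.
\end{equation}
Both follow from Bernoulli's inequality, which gives
$(1-2^{-t})^{2^{t-1}}\ge\frac12$ and
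$(1-p)^{b}(1+pb)\le(1-p)^{b}(1+p)^{b}\le1$.

\section{Upper bound}\label{sec:upper}

Let $\lambda=4p2^{t}$ and $\gamma_{d}(T)=\Pr_{\rho}[\DT(T|_{\rho})\ge d]$.
Theorem~\ref{thm:upper} is trivial for $d=0$, and for $d\ge1$ it follows
from the next lemma.

\begin{lem}\label{lem:upper}
Let $T$ be a $t$-clipped tree whose nearest leaf is at distance $k$ from the
root. Then $\gamma_{d}(T)\le(1-2^{-k})\lambda^{d}$ for all $d\ge1$.
\end{lem}

\begin{proof}
We induct on the size of $T$. If $T$ is a leaf, both sides are $0$.
Otherwise let the root query $x_{i}$ and have subtrees $T_{0},T_{1}$. These
do not query $x_{i}$, so their restrictions are independent of
$\rho(x_{i})$. If $\rho(x_{i})=a\in\{0,1\}$, then
$T|_{\rho}=T_{a}|_{\rho}$. If $\rho(x_{i})=*$, then querying $x_{i}$ first
shows that $\DT(T|_{\rho})\le1+\max_{a}\DT(T_{a}|_{\rho})$. Hence
\[
\gamma_{d}(T)\le q\bigl(\gamma_{d}(T_{0})+\gamma_{d}(T_{1})\bigr)
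+p\bigl(\gamma_{d-1}(T_{0})+\gamma_{d-1}(T_{1})\bigr).
\]
One subtree has its nearest leaf at distance $k-1$, and the other at
distance at most $t$. Also $\gamma_{d-1}(T_{a})\le\lambda^{d-1}$, trivially
if $d=1$ and by induction if $d\ge2$. Since $q\le\frac12$ and
$2p=2^{-t-1}\lambda$, the induction hypothesis gives
\[
\gamma_{d}(T)\le\frac{(1-2^{-(k-1)})+(1-2^{-t})}{2}\,\lambda^{d}
+2^{-t-1}\lambda^{d}=(1-2^{-k})\lambda^{d}.\qedhere
\]
\end{proof}

\begin{rem}
The weight $1-2^{-k}$ comes from a classical calculation. The expected time
to complete a run of $t$ zeros in fair bits, when the current run is $k$
short, is $2^{t+1}(1-2^{-k})$. This suggests that a tree which waits for
such a run should be close to extremal.
\end{rem}

\section{Stopped parity}\label{sec:function}

\subsection{The function}

\begin{defn}
\emph{(Stopped parity)} For $x\in\{0,1\}^{n}$, let $u(x)$ be the prefix of
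$x$ that ends just before the first occurrence of the substring $0^{t}$,
with $u(x)=x$ if there is no occurrence. Let $g_{t}(x)$ be the number of
ones in $u(x)$, modulo $2$.
\end{defn}

To compute $g_{t}$, query $x_{1},x_{2},\ldots$ in order, stop when the last
$t$ answers are all $0$ or the input ends, and output the parity of the
answers. This tree is $t$-clipped, because from any vertex at most $t$
answers of $0$ lead to a leaf.

\subsection{Properties of stopped parity}

\begin{lem}\label{lem:half}
For every $x$, we have $|S(g_{t},x)|\ge|u(x)|/2$.
\end{lem}

\begin{proof}
Flipping a zero of $u(x)$ neither creates nor destroys an occurrence of
$0^{t}$. It therefore adds a single one to $u(x)$, and so every zero of
$u(x)$ is sensitive.

Now let $u(x)$ have $k$ ones, and flip the $j$-th of them. If this creates
no new occurrence of $0^{t}$, the new prefix has $k-1$ ones. If it does,
then the first occurrence now covers the flipped position, and the new prefix
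has $j-1$ ones. When $j\equiv k\pmod2$, the parity changes in both cases.
So at least half of the ones of $u(x)$ are sensitive too.
\end{proof}

\begin{lem}\label{lem:long}
For uniform $x$ and every integer $0\le m\le n$, we have
$\Pr_{x}[|u(x)|\ge m]\ge(1-2^{-t})^{m}$.
\end{lem}

\begin{proof}
Extend $x$ to an infinite sequence of fair bits, and write it as
$0^{a_{1}}1\,0^{a_{2}}1\cdots$. The $a_{j}$ are independent, and
$\Pr[a_{j}<t]=1-2^{-t}$. If $a_{1},\ldots,a_{m}<t$, then every occurrence of
$0^{t}$ starts after the $m$-th one, hence after position $m$, and so
$|u(x)|\ge m$.
\end{proof}

\section{Lower bound}\label{sec:lower}

Sample $\rho$ as follows. Choose $x\in\{0,1\}^{n}$ uniformly, and
independently choose a set $J$ containing each coordinate with probability
$p$, independently of the others. Let $\rho$ be $*$ on $J$ and agree with
$x$ elsewhere. This is a random $p$-restriction. For any $f$, a decision
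tree for $f|_{\rho}$, run on the input $x|_{J}$, must query every
coordinate whose flip changes the answer. Thus
\begin{equation}\label{eq:sens}
\DT(f|_{\rho})\ge|J\cap S(f,x)|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d\ge1$, the case $d=0$ being trivial. Since $d2^{t}\le n$,
Lemma~\ref{lem:long} and \eqref{eq:basic} show that $|u(x)|\ge d2^{t}$ with
probability at least $4^{-d}$. Fix such an $x$. By Lemma~\ref{lem:half},
$S(g_{t},x)$ contains $d$ disjoint sets of size $b=2^{t-1}$. The set $J$
meets each of them independently, and since $pb\le\frac12$, it does so with
probability
\[
1-(1-p)^{b}\ge\frac{pb}{1+pb}\ge\frac{p2^{t}}{3}.
\]
If $J$ meets all $d$ sets, then $\DT(g_{t}|_{\rho})\ge d$ by
\eqref{eq:sens}. Therefore
\[
\Pr_{\rho}[\DT(g_{t}|_{\rho})\ge d]\ge
4^{-d}\left(\frac{p2^{t}}{3}\right)^{d}
=\left(\frac{p2^{t}}{12}\right)^{d}.\qedhere
\]
\end{proof}

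\begin{rem}
The range of $d$ is optimal up to a constant factor. Depth $d\ge1$ requires
$d$ free variables, so every function $f$ of $n$ variables satisfies
$\Pr_{\rho}[\DT(f|_{\rho})\ge d]\le\binom{n}{d}p^{d}\le(enp/d)^{d}$. A lower
bound of $(c_{0}p2^{t})^{d}$ for some $p>0$ thus forces
$d\le(e/c_{0})\,n/2^{t}$.
\end{rem}

\appendix

\section{The lower bound for tree tribes}\label{sec:tribes}

Mehta's xor tree tribe $\Xi_{t}(r)$ is the decision tree that has a
different variable at every internal vertex, stops after $t$ consecutive
zeros or after $r$ ones in total, and outputs the parity of the answers. It
is $t$-clipped and has $n=t+t^{2}+\cdots+t^{r}$ variables.

\begin{thm}\label{thm:tribes}
If $p\le2^{-t}$ and $r\ge(d+1)2^{t}$, then
$\Pr_{\rho}[\DT(\Xi_{t}(r)|_{\rho})\ge d]\ge(p2^{t}/36)^{d}$.
\end{thm}

For $t\ge2$ we have $n\le t^{2r}$, so the theorem covers all
$1\le d\le\log n/(4\cdot2^{t}\log t)$. For $t=1$ it covers all $d\le n/2-1$.

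\begin{proof}
Assume $d\ge1$, sample $x$ and $J$ as in Section~\ref{sec:lower}, and put
$m=d2^{t}$ and $b=2^{t-1}$. Let $k$ be the number of ones on the path taken
by $x$. As in Lemma~\ref{lem:long},
$\Pr[k\ge m]=(1-2^{-t})^{m}\ge4^{-d}$. Condition on any path with $k\ge m$,
and consider the $bd$ indices $j\le m$ with $j\equiv k\pmod2$.

Flipping the $j$-th one on the path sends the computation into a subtree off
the path, where it reads some number $Y_{j}$ of further ones. The output
becomes $j-1+Y_{j}$ modulo $2$, so the flipped variable is sensitive exactly
when $Y_{j}$ is even. The subtrees share no variables with one another or
with the path, so the $Y_{j}$ are independent.

The largest value that $Y_{j}$ can take is at most $R=r-j+1>2^{t}$. Writing
$a=\Pr[Y_{j}=0]\ge2^{-t}$, we have
\[
\Pr[Y_{j}=i]=(1-a)(1-2^{-t})^{i-1}2^{-t}\quad(1\le i<R),
\qquad
\Pr[Y_{j}=R]\le(1-2^{-t})^{R-1}\le\frac1e.
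\]
So $\Pr[Y_{j}=i]$ is non-increasing for $0\le i<R$, and $Y_{j}$ is even with
probability at least $\frac12\Pr[Y_{j}<R]\ge\frac14$.

Hence our $bd$ variables lie in $J\cap S(\Xi_{t}(r),x)$ independently, each
with probability at least $p/4$. Split them into $d$ groups of size $b$. By
\eqref{eq:basic}, each group meets this set with probability at least
$pb/(4+pb)\ge p2^{t}/9$. By \eqref{eq:sens}, the depth is at least $d$ with
probability at least $4^{-d}(p2^{t}/9)^{d}$.
\end{proof}

\end{document}
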